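# On the fast rotation limit of the three-dimensional non-homogeneous incompressible MHD system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low Rossby number limit of the density-dependent incompressible MHD system in a three-dimensional layer of fixed depth, for finite energy weak solutions and ill-prepared data. For a generic $C^2$ reference density the limit is unique and solves a closed system: the density is frozen, the velocity converges weakly to zero, and the magnetic field obeys a linear diffusion equation. This occurs although the walls exert no friction and the singular operator has an infinite-dimensional kernel. Genericity holds in the sense of Baire in every Hölder class of order $s<3$, and in the sense of prevalence in $C^2$. The proof rests on a loss of derivatives in the equations for the vertical moments of the density. We also obtain Taylor columns for immiscible fluids, and show that for generic $C^\infty$ densities some well-prepared initial velocities are lost in the limit.

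**Mathematics Subject Classification:** 35Q35 (primary); 35B25, 76U05, 76W05 (secondary).

**Keywords:** incompressible MHD; variable density; low Rossby number; Taylor–Proudman theorem; generic properties.

## 1 Introduction

This paper concerns the limit $\epsilon\to0^+$ in the system

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0\\[1mm]
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\frac1\epsilon\nabla\pi+\frac1\epsilon\rho\,e_3\times u=\operatorname{div}(\nu(\rho)\nabla u)+(\operatorname{curl}b)\times b\\[1mm]
\partial_tb-\operatorname{curl}(u\times b)=-\operatorname{curl}(\mu(\rho)\operatorname{curl}b)\\[1mm]
\operatorname{div}u=\operatorname{div}b=0
\end{cases}\tag{1.1}
$$

in the layer $\Omega=\mathbb T^2\times(0,1)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Here $\rho$, $u$, $\pi$ and $b$ are the density, velocity, pressure and magnetic field. The viscosity $\nu$ and the resistivity $\mu$ are positive continuous functions. The walls are stress-free and perfectly conducting:

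$$u_3=b_3=0,\qquad\partial_3u_h=\partial_3b_h=0\qquad\text{on }\partial\Omega.$$

Our aim is to identify the limit when the density has variations of order one in all three directions.

### 1.1 General physical remarks

For a homogeneous fluid, the Taylor–Proudman theorem says that fast rotation makes the velocity independent of height. When the density varies, the same classical computation applies to the mass flux $\rho u_h$. Light fluid therefore moves faster than heavy fluid in the same column, and columns are sheared apart.

At the same time, each column must keep its volume, because of the walls, and its mass, because the flux is solenoidal. We show that for most densities no motion meets these requirements over an interval of time.

As in [CF], [FG] and [BF], the model contains neither gravity nor centrifugal force.

### 1.2 Previous mathematical results

The homogeneous case is well understood: in a periodic layer without wall friction, the weak limit solves the two-dimensional Navier–Stokes equations. We refer to [BMN], [CDGG] and [GSR], and to [Ch] for recent work on homogeneous MHD.

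Incompressible fluids of variable density were first treated by Fanelli and Gallagher [FG], in two dimensions. Cobb and Fanelli [CF] added the magnetic field and density-dependent coefficients. For a non-constant $C^2$ reference density, both papers obtain an *underdetermined* limit, with one equation linking the vorticity to an unknown density fluctuation.

The three-dimensional problem is singled out as open in [CF]. Bravin and Fanelli [BF] studied layers whose depth tends to zero. For a non-constant reference density their limit is again underdetermined, unless wall friction is strong enough to stop the flow. They leave the case of fixed depth open, and we know of no published result on it.

### 1.3 Overview of the main results

We prove that, for a generic density in the regularity class $C^2$ of [FG] and [CF], every family of weak solutions of (1.1) converges to the unique solution of

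$$\rho=\rho_0,\qquad u=0,\qquad\partial_tb+\operatorname{curl}(\mu(\rho_0)\operatorname{curl}b)=0.\tag{1.2}$$

The case $b=0$ covers the non-homogeneous Navier–Stokes–Coriolis system.

The usual method for such limits is to project the momentum equation on the kernel of the singular operator. Here that kernel is large, but it depends on the density, which moves with the flow. We study this coupling through the moments $M_j=\int_0^1\rho^j\,dx_3$, which solve a chain of conservation laws reminiscent of Benney's [Be].

The first moment is constant in time, and the next two equations express a second derivative of it through the displacement of the fluid. By a Jacobian cancellation, all the other terms of this identity have almost one more derivative across the level curves of $M_1$. A generic density lacks this extra regularity, so the fluid cannot cross these curves. A second argument shows that it cannot slide along them either.

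Two ideas are borrowed. The use of DiPerna–Lions theory to obtain strong convergence of the densities comes from [CF]. Our treatment of $C^\infty$ densities uses holomorphic first integrals of a complex transport equation, as in the work of Métivier [Me] and Lerner, Morimoto and Xu [LMX]; these integrals are also analogous to Richardson's moments [Ri].

The convergence of the velocity is weak, and we do not describe the fast oscillations. We also do not know whether (1.2) is the generic limit in $C^s$ for $s\ge3$. For $C^\infty$ densities we prove only the weaker Theorem 2.8.

Section 2 states the results and Section 3 passes to the limit. Section 4 studies the limit system, Section 5 proves genericity, and Section 6 treats smooth densities. Auxiliary lemmas are gathered in the appendix.

**Notation and conventions.** We write $x=(x_h,x_3)$, $u=(u_h,u_3)$ and $\overline f=\int_0^1f\,dx_3$. On $\mathbb T^2$ we set $\xi^\perp=(-\xi_2,\xi_1)$ and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. Repeated indices are summed. A *density* is a measurable function on $\Omega$ bounded above and below by positive constants. We set

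$$\mathcal V=\{v\in H^1(\Omega;\mathbb R^3):\ \operatorname{div}v=0,\ \ v_3=0\text{ on }\partial\Omega\},$$

and $\mathcal H$ is the closure of $\mathcal V$ in $L^2$. The walls being flat, $\|\operatorname{curl}v\|_{L^2}=\|\nabla v\|_{L^2}$ on $\mathcal V$.

## 2 Main assumptions and results

### 2.1 Initial data

We assume that

$$
\begin{gathered}
0<\rho_*\le\rho_{0,\epsilon}\le\rho^*,\qquad\rho_{0,\epsilon}\to\rho_0\ \text{ in }L^1(\Omega),\\
(u_{0,\epsilon})\text{ is bounded in }\mathcal H,\qquad b_{0,\epsilon}\rightharpoonup b_0\ \text{ in }\mathcal H.
\end{gathered}\tag{2.1}
$$

No rate is required for the convergence of the densities.

### 2.2 Finite energy weak solutions

**Definition 2.1.** A *finite energy weak solution* of (1.1) is a triplet with $\rho\in L^\infty(\mathbb R_+\times\Omega)$ and $u,b\in L^\infty(\mathbb R_+;\mathcal H)\cap L^2_{\rm loc}(\mathbb R_+;\mathcal V)$ such that:

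(i) the mass equation and its initial condition hold against test functions in $C_c^\infty([0,\infty)\times\overline\Omega)$;

(ii) for all such test functions $\phi$ with values in $\mathcal V$,

$$\iint\Big(\rho u\cdot\partial_t\phi+\big(\rho u\otimes u-b\otimes b-\nu(\rho)\nabla u\big):\nabla\phi-\frac\rho\epsilon(e_3\times u)\cdot\phi\Big)=-\int\rho_{0,\epsilon}u_{0,\epsilon}\cdot\phi(0),\tag{2.2}$$

$$\iint\Big(b\cdot\partial_t\phi+\big(u\times b-\mu(\rho)\operatorname{curl}b\big)\cdot\operatorname{curl}\phi\Big)=-\int b_{0,\epsilon}\cdot\phi(0);\tag{2.3}$$

(iii) for almost every $t$,

$$\int\big(\rho|u|^2+|b|^2\big)(t)+2\int_0^t\!\!\int\big(\nu(\rho)|\nabla u|^2+\mu(\rho)|\operatorname{curl}b|^2\big)\le\int\big(\rho_{0,\epsilon}|u_{0,\epsilon}|^2+|b_{0,\epsilon}|^2\big).$$

Such solutions are produced by the usual Galerkin scheme; see [L, Chapter 2] and [GL], and [BF] for slip conditions. Our results hold for any choice of them.

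### 2.3 Statement of the results

**Definition 2.2.** A *geostrophic flow* issued from a density $\rho_0$ is a pair $\rho\in L^\infty(\mathbb R_+\times\Omega)$, $u\in L^2_{\rm loc}(\mathbb R_+;\mathcal V)$ such that

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\rho_{|t=0}=\rho_0,\qquad\rho\,u_h=\nabla^\perp p(t,x_h)\tag{2.4}$$

for some $p\in L^2_{\rm loc}(\mathbb R_+;H^1(\mathbb T^2))$. The density $\rho_0$ is *blocking* if $u=0$ for every geostrophic flow issued from it.

**Theorem 2.3.** *Assume (2.1) and let $(\rho_\epsilon,u_\epsilon,b_\epsilon)$ be finite energy weak solutions. Every sequence $\epsilon\to0^+$ has a subsequence along which, for all $T,q<\infty$,*

1. *$\rho_\epsilon\to\rho$ in $C([0,T];L^q)$;*
2. *$u_\epsilon\rightharpoonup u$ and $b_\epsilon\rightharpoonup b$ in $L^2(0,T;H^1)$;*
3. *$b_\epsilon\to b$ in $L^2(0,T;L^2)$.*

*The pair $(\rho,u)$ is a geostrophic flow issued from $\rho_0$, and (2.3) holds with datum $b_0$. If $\rho_0$ is blocking, the whole family converges to the unique solution of (1.2) with $b_{|t=0}=b_0$.*

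Our main result is that blocking is the rule. Let $X^s$ be the closure of $C^\infty(\overline\Omega)$ in the Hölder space $C^s(\overline\Omega)$, so that $X^s=C^s$ for integer $s$. Let $X^s_+$ be the open subset of positive functions.

**Theorem 2.4.**

1. *For every $0\le s<3$, the blocking densities form a dense $G_\delta$ subset of $X^s_+$.*
2. *There is a Gaussian random element $g$ of $C^2(\overline\Omega)$ such that, for every $\varrho\in C^2(\overline\Omega)$,*
$$\mathbb P\big(\varrho+g\text{ is positive and not blocking}\big)=0.$$

The second assertion says that blocking densities are prevalent in $C^2_+$, in the sense of [HSY]. Explicit sufficient conditions are given in Proposition 4.3.

**Remark 2.5.** The theorem does not come from a trivial kernel. For $\rho_0\in C^2_+$ and any smooth function $P$, set

$$V_0=\nabla^\perp P\big(\overline{1/\rho_0}\big),\qquad u_0=\Big(\frac{V_0}{\rho_0},\ -\int_0^{x_3}V_0\cdot\nabla_h\frac1{\rho_0}\,dx_3'\Big).\tag{2.5}$$

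Then $u_0\in\mathcal V\cap C^1$, and $\rho_0\,e_3\times u_0$ is a gradient. For a blocking density, even these well-prepared velocities leave no trace in the limit.

No other limit is stable under small perturbations of the initial density, whatever $\rho_0$ may be.

**Corollary 2.6.** *Let $0\le s<3$, let $\rho_0\in X^s_+$ be arbitrary, and let $u_{0,\epsilon},b_{0,\epsilon}$ satisfy (2.1). There are smooth densities $\rho_{0,\epsilon}\to\rho_0$ in $X^s$ for which every family of finite energy weak solutions converges to the solution of (1.2).*

Immiscible fluids admit an explicit description. The columns below are analogous to those attached to drops in the experiments of [BSB].

**Theorem 2.7.** *If $\rho_0$ takes finitely many values, every geostrophic flow satisfies $\rho=\rho_0$ and $u=(u_h(t,x_h),0)$. Moreover, $u$ vanishes on almost every column on which $\rho_0$ is not essentially constant. In particular, two superposed layers of different densities, separated by any graph over $\mathbb T^2$, are blocking.*

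Finally, an obstruction persists at infinite regularity.

**Theorem 2.8.** *For $\rho_0$ in a residual subset of $C^\infty_+(\overline\Omega)$, the following holds.*

1. *For every geostrophic flow, every $t>0$ and almost every $r$ in the range of $\overline{\rho_0}$,*
$$\operatorname*{ess\,sup}_{\{\overline{\rho_0}=r\}}\overline{\rho^2}(t)\ \ge\ \max_{\{\overline{\rho_0}=r\}}\overline{\rho_0^2}.$$
2. *There is a smooth field $u_0$ of the form (2.5) such that no geostrophic flow satisfies $u(t)\rightharpoonup u_0$ in $H^1$ as $t\to0^+$.*

## 3 Uniform bounds and convergence properties

### 3.1 Proof of Theorem 2.3

By Lemma A.1, $\rho_*\le\rho_\epsilon\le\rho^*$. The energy inequality then bounds $u_\epsilon$ and $b_\epsilon$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, hence in $L^{8/3}(0,T;L^4)$. This gives the weak convergences, and Lemma A.1 gives the strong convergence of $\rho_\epsilon$.

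By (2.3), $\partial_tb_\epsilon$ is bounded in $L^{4/3}(0,T;\mathcal V')$. The Aubin–Lions lemma yields the strong convergence of $b_\epsilon$. Since also $\mu(\rho_\epsilon)\to\mu(\rho)$ in $L^2$, we may pass to the limit in (2.3).

Multiplying (2.2) by $\epsilon$ and letting $\epsilon\to0$, we find that $\rho\,e_3\times u$ is orthogonal to $\mathcal H$ for almost every $t$. Hence $\rho\,e_3\times u=-\nabla p$ with $p(t)\in H^1(\Omega)$. The third component gives $\partial_3p=0$, and the first two give (2.4).

If $u=0$, then $\rho=\rho_0$ and $b$ solves (1.2). In that case $\partial_tb\in L^2_{\rm loc}(\mathbb R_+;\mathcal V')$, so the energy identity holds and $b$ is unique. Thus, when $\rho_0$ is blocking, all subsequences have the same limit. $\square$

### 3.2 Proof of Theorem 2.7

By renormalisation, $\rho$ takes the same values as $\rho_0$. For almost every $(t,x_h)$, the function $x_3\mapsto u_h=\nabla^\perp p/\rho$ belongs to $H^1(0,1)$ and takes finitely many values. It is therefore constant.

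Then $\partial_3u_3=-\operatorname{div}_hu_h$ is independent of $x_3$, and the boundary conditions force $u_3=0$. Consequently $\partial_t\rho=-\operatorname{div}_h\nabla^\perp p=0$. Finally, where $u_h\ne0$, the density $\rho_0=|\nabla p|/|u_h|$ is independent of $x_3$. $\square$

## 4 Study of the limit system

In this section $\rho_0\in C^2_+(\overline\Omega)$, and $(\rho,u)$ is a geostrophic flow issued from it. We define the following functions of $(t,x_h)$:

$$V=\rho u_h=\nabla^\perp p,\qquad W(t)=\int_0^tV\,d\tau,\qquad M_j=\overline{\rho^j}\quad(j\in\mathbb Z).$$

We also set $M_j^0=M_j(0)$ and $R=M_1^0=\overline{\rho_0}$.

### 4.1 The equations for the moments

Integrate the renormalised equation $\partial_t\rho^{j+1}+\operatorname{div}(\rho^{j+1}u)=0$ in $x_3$. This gives

$$\partial_tM_{j+1}+\operatorname{div}(M_jV)=0,\qquad j\in\mathbb Z.\tag{4.1}$$

As $M_0=1$ and $\operatorname{div}V=0$, the cases $j=0$ and $j=1$ read

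$$M_1(t)=R,\qquad M_2(t)=M_2^0-W(t)\cdot\nabla R.\tag{4.2}$$

Transport by an $H^1$ field does not preserve Sobolev regularity, so the regularity of $V=\rho u_h$ is not obvious. It follows from the conservation of $M_1$.

**Lemma 4.1.** *For every $j\in\mathbb Z$ and almost every $t$,*
$$\|M_jV(t)\|_{H^1(\mathbb T^2)}\le C_j\|u(t)\|_{H^1(\Omega)}.$$
*In particular, $V\in L^2_{\rm loc}(\mathbb R_+;H^1)$ and $W,M_2\in C(\mathbb R_+;H^1)$.*

*Proof.* Fix $t$ and set $a=|u_h|=|V|/\rho\in H^1(\Omega)$. For $0<\delta<1$, let
$$A_\delta=\Big(\delta+\overline{(a+\delta)^{-1}}\Big)^{-1}\in H^1(\mathbb T^2).$$
On each column, $a$ varies at most by the factor $\kappa=\max\rho_0/\min\rho_0$. Hence $A_\delta\le\kappa(a+\delta)$, and
$$|\nabla A_\delta|=A_\delta^2\,\Big|\overline{(a+\delta)^{-2}\nabla_ha}\Big|\le\kappa^2\,\overline{|\nabla a|}.$$
As $\delta\to0$, $A_\delta$ tends almost everywhere to $|V|/\overline\rho=|V|/R$. Since $R$ is Lipschitz, we get $\big\||V|\big\|_{H^1}\le C\|u\|_{H^1}$.

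Let $\beta(r)=r^{j+1}$ on $[\min\rho_0,\max\rho_0]$, extended continuously by constants. The map $\Psi(\sigma,v)=\beta(\sigma/|v|)\,v$, with $\Psi(\sigma,0)=0$, is globally Lipschitz on $\mathbb R\times\mathbb R^2$. Thus $\rho^jV=\Psi(|V|,u_h)$ is bounded in $H^1(\Omega)$ by $C_j\|u\|_{H^1}$. It remains to integrate in $x_3$. $\square$

**Lemma 4.2.** *For every $t\ge0$, almost everywhere on $\mathbb T^2$,*

$$\frac12\nabla^2R\big(W(t),W(t)\big)=M_3(t)-M_3^0+W(t)\cdot\nabla M_2^0-\int_0^tV_i\,\partial_iW\cdot\nabla R\,d\tau.\tag{4.3}$$

*Proof.* Since $M_2\in H^1$, relations (4.1) and (4.2) give
$$\partial_tM_3=-V\cdot\nabla M_2=-V\cdot\nabla M_2^0+\nabla^2R(V,W)+V_i\,\partial_iW\cdot\nabla R.$$
Integrate in time, using $V=\partial_tW$. $\square$

### 4.2 Two criteria for blocking

For $0<\gamma<1$, let $B^\gamma$ be the space of $f\in L^1(\mathbb R)$ such that $\|f(\cdot+h)-f\|_{L^1}\le C|h|^\gamma$. The space $B^\gamma\cap L^\infty$ is an algebra containing $W^{1,1}(\mathbb R)$.

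Fix a function $\zeta\in C_c^\infty(B(0,1))$ on $\mathbb R^2$ with integral $1$. For $x\in\mathbb T^2$ and $|\xi|\ge1$, set $\ell=|\xi|^{-1/2}$ and

$$\langle f\rangle_{x,\xi}=\ell^{-2}\int_{\mathbb R^2}f(x+y)\,\zeta(y/\ell)\,e^{-i\xi\cdot y}\,dy.$$

**Proposition 4.3.** *Let $\rho_0\in C^2_+$ satisfy*

**(T)** *$\{R,M_{-1}^0\}\ne0$ almost everywhere,*

*together with one of the following two conditions.*

**(A)** *$R=\varphi(S)$ with $S\in C^\infty(\mathbb T^2)$ and $\varphi\in C^2(\mathbb R)$, and there is $\gamma\in(0,1)$ such that $\vartheta\varphi''\notin B^\gamma$ for every non-zero $\vartheta\in C_c^\infty(\mathbb R)$ with $\vartheta\ge0$.*

**(B)** *For almost every $x$ there is a sequence $|\xi_j|\to\infty$ such that*
$$\xi_j^\perp\cdot\nabla R(x)=O(|\xi_j|^{1/2}),\qquad|\xi_j|^{1/2}\,\big|\langle\Delta R\rangle_{x,\xi_j}\big|\to\infty.$$

*Then $\rho_0$ is blocking.*

*Proof.* We first show that

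$$V\cdot\nabla R=0.\tag{4.4}$$

In Steps 1 and 2, $t$ is a fixed time at which Lemma 4.1 applies.

**Step 1: proof of (4.4) under (A).** By (T), $\nabla S\ne0$ almost everywhere. Near a point where $\nabla S\ne0$, choose smooth coordinates with $y_1=S$ and $\{y_1,y_2\}=1$. They preserve area, so (4.1) keeps its form with $V=\nabla_y^\perp p$. Lemmas 4.1 and 4.2 therefore hold in these coordinates. Since $\partial_1W_1=-\partial_2W_2$, identity (4.3) becomes

$$\frac12\varphi''(y_1)W_1(t)^2=M_3(t)-M_3^0+W(t)\cdot\nabla M_2^0-\varphi'(y_1)\int_0^t\big(V_2\,\partial_2W_1-V_1\,\partial_2W_2\big)\,d\tau.$$

Let $\psi$ be a test function supported in the chart. Multiply by $\chi=\psi V_1(t)\in H^1$ and integrate in $y_2$. This gives

$$\varphi''G=K,\qquad G(y_1)=\frac12\int\chi\,W_1(t)^2\,dy_2,$$

where $K$ is the contribution of the right-hand side. Products of $H^1$ functions in the plane belong to $W^{1,q}_{\rm loc}$ for all $q<2$. Hence $G\in W^{1,1}(\mathbb R)$. In particular $G$ is continuous and $K$ is bounded.

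We claim that $K\in B^\gamma$. By Lemma 4.1, $\chi M_3(t)\in H^1$. So the first three terms contribute a function of $W^{1,1}(\mathbb R)$. For the last term, choose $q\in(1,2)$ with $\gamma=2-2/q$. Then
$$\|\chi V(\tau)\|_{W^{1,q}}\le C\|\chi\|_{H^1}\|V(\tau)\|_{H^1}.$$
Apply Lemma A.2 to $\chi V(\tau)$ and a cut-off of $W(\tau)$, and integrate in $\tau$. Since $\varphi'$ is locally Lipschitz, the claim follows.

If $G$ were non-zero at some point, then $\vartheta\varphi''=(\vartheta/G)K$ would belong to $B^\gamma$ for all $\vartheta$ supported near that point. This contradicts (A). Thus $G=0$ for every $\psi$, that is, $V_1W_1^2=0$ at almost every time. This means $\partial_t(W_1^3)=0$. Hence $W_1=0$ and $V_1=0$, which is (4.4).

**Step 2: proof of (4.4) under (B).** Write $\|f\|_\ell$ for the quadratic mean of $f$ on $B(x,\ell)$. For almost every $x$, as $\ell\to0$,

$$\int_0^t\big(\|V\|_\ell^2+\|\nabla V\|_\ell^2+\|\nabla W\|_\ell^2\big)\,d\tau=O(1),\qquad\|f-f(x)\|_\ell=O(\ell),\tag{4.5}$$

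where $f$ is any of the $H^1$ functions $W(t)$, $V(t)$, $M_3V(t)$. The first bound is Lebesgue's differentiation theorem. The second follows from it and from Poincaré's inequality on dyadic balls.

Fix such a point $x$, at which (B) holds and $V(t,x)\ne0$. At time $t$ we have
$$\big(M_3-M_3(x)\big)V(x)=\big(M_3V-(M_3V)(x)\big)-M_3\big(V-V(x)\big).$$
So the second bound of (4.5) also holds for $f=M_3(t)$.

Take $\xi=\xi_j$, $n=\xi/|\xi|$ and $\ell=|\xi|^{-1/2}$, and apply $\langle\cdot\rangle=\langle\cdot\rangle_{x,\xi}$ to (4.3). By (4.5) and Lemma A.3(i), the first three terms on the right contribute $O(\ell)$.

For the last term, condition (B) gives $\nabla R=\lambda n+O(\ell)$ on $B(x,\ell)$, with $\lambda=n\cdot\nabla R(x)$. As $W$ is solenoidal,
$$n\cdot(n\cdot\nabla)W=-n^\perp\cdot(n^\perp\cdot\nabla)W.$$
Hence $n\cdot\partial_iW$ involves only derivatives in the direction $n^\perp$, and Lemma A.3(ii) gives $|\langle n\cdot\partial_iW\rangle|\le C\ell\|\nabla W\|_\ell$. Replacing $\nabla R$ by $\lambda n$, and $V$ by its mean on the ball, we obtain
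$$\big|\langle V_i\,\partial_iW\cdot\nabla R\rangle\big|\le C\ell\,\big(\|V\|_\ell+\|\nabla V\|_\ell\big)\|\nabla W\|_\ell.$$
By (4.5), the time integral of this quantity is $O(\ell)$.

On the left-hand side, Lemma A.3(ii) applied to $\nabla R$ gives $\langle\nabla^2R\rangle=\langle\Delta R\rangle\,n\otimes n+O(\ell)$. We may also replace $W(t)$ by $W(t,x)$, with an error $O(\ell)$. Altogether,
$$\langle\Delta R\rangle\,\big(n\cdot W(t,x)\big)^2=O(\ell).$$
By (B), $n\cdot W(t,x)\to0$ as $j\to\infty$, and so $W(t,x)\cdot\nabla R(x)=0$.

Thus $W\cdot\nabla R=0$ almost everywhere on $\{V\ne0\}$. It follows that $\partial_t(W\cdot\nabla R)^2=0$, which yields (4.4).

**Step 3: no motion along the level curves.** By (T), the set where $J=\{R,M_{-1}^0\}\ne0$ is open and of full measure. Near any of its points, $y=(R,M^0_{-1})$ is a $C^2$ chart onto a rectangle. There (4.4) says that $p=P(t,y_1)$. Set $\omega=\partial_1P$. Then $V\cdot\nabla=\omega J\partial_2$ and $dx_h=dy/|J|$, so (4.1) reads

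$$\partial_t(M_{j+1}/J)+\partial_2(\omega M_j)=0.$$

Choose a test function $\psi(y_2)$ with integral $1$, and set $a(t,y_1)=\int M_{-1}\psi'\,dy_2$. The cases $j=-1$ and $j=-2$ give
$$\omega\,a=0,\qquad\partial_ta=\omega\int M_{-2}\,\partial_2(J\psi')\,dy_2.$$
For almost every $y_1$, the function $a$ is therefore absolutely continuous in time, with $a\,\partial_ta=0$. Since $a(0,y_1)=\int y_2\psi'\,dy_2=-1$, we get $a\equiv-1$, and hence $\omega=0$.

We have proved that $u_h=0$. Then $\partial_3u_3=0$, and $u_3=0$ by the boundary condition. $\square$

## 5 Generic densities

### 5.1 Baire category

We prove the first part of Theorem 2.4.

**Step 1: the $G_\delta$ property.** Let $\mathcal K_n$ be the set of densities $1/n\le\rho_0\le n$ that admit a geostrophic flow with
$$\|u\|_{L^2(\mathbb R_+;H^1)}\le n,\qquad\max_{0\le t\le n}\Big\|\int_0^tu\,d\tau\Big\|_{L^2}\ge\frac1n.$$
A geostrophic flow may be stopped at any time by setting $u=0$ afterwards. So $\bigcup_n\mathcal K_n$ is exactly the set of non-blocking densities.

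Each $\mathcal K_n$ is closed in $L^1$. Indeed, take a convergent sequence in $\mathcal K_n$ and extract a weak limit of the velocities. By Lemma A.1, system (2.4) passes to the limit. By the theorems of Rellich and Ascoli, the primitives $\int_0^tu\,d\tau$ converge in $C([0,n];L^2)$. The blocking densities thus form a $G_\delta$ subset of $X^s_+$.

**Step 2: analytic densities satisfying (T).** Consider
$$\varrho_*=4+\cos x_1+(2x_3-1)\cos x_2.$$
Its mean is $4+\cos x_1$, while $\overline{1/\varrho_*}$ depends non-trivially on $x_2$ by Jensen's inequality. Its bracket in (T) is therefore non-zero at some point.

Let $\varrho$ be any positive real-analytic function on $\overline\Omega$. At that same point, the bracket of $(1-\tau)\varrho+\tau\varrho_*$ is analytic in $\tau\in[0,1]$ and non-zero at $\tau=1$. It is thus non-zero for all small $\tau>0$. By analyticity in $x_h$, condition (T) then holds. Hence analytic densities satisfying (T) are dense in $X^s_+$.

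**Step 3: density.** Let $\varrho$ be such a density, and set $S=\overline\varrho$. Choose $\alpha\in(0,1)$ with $2+\alpha>s$. For small $\eta>0$, define

$$\varphi(y)=y+\eta\sum_{m\ge1}2^{-(2+\alpha)m}\cos(2^my),\qquad\rho_0=\frac{\varphi(S)}S\,\varrho.$$

Then $\rho_0\in C^{2+\alpha}\subset X^s$, and $\rho_0\to\varrho$ in $X^s$ as $\eta\to0$. We have $R=\varphi(S)$ and
$$\{R,M_{-1}^0\}=\frac{S\,\varphi'(S)}{\varphi(S)}\,\big\{S,\overline{1/\varrho}\big\},$$
so (T) holds.

For $\vartheta$ as in (A), the Fourier transform of $\vartheta\varphi''$ at the frequency $2^m$ equals
$$-\frac\eta2\,2^{-\alpha m}\Big(\int\vartheta+o(1)\Big).$$
On the other hand, every $f\in B^\gamma$ satisfies $\widehat f(\xi)=O(|\xi|^{-\gamma})$, as one sees by translating by $\pi/\xi$. So (A) holds with any $\gamma\in(\alpha,1)$, and $\rho_0$ is blocking. $\square$

### 5.2 Prevalence

We prove the second part of Theorem 2.4. Let $k_j=4^j$ for $j\ge1$. For $0\le m<2^j$, let $\xi_{j,m}\in\mathbb Z^2$ be a lattice point nearest to
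$$k_j\big(\cos(\pi m2^{-j}),\ \sin(\pi m2^{-j})\big).$$
With independent standard Gaussian variables $Z_{j,m}$ and $Y_0,\dots,Y_4$, set

$$g_j=k_j^{-7/3}\sum_mZ_{j,m}\cos(\xi_{j,m}\cdot x_h),\qquad g=\sum_jg_j+(2x_3-1)\,Q(x_h),$$

where $Q=Y_0+Y_1\cos x_1+Y_2\sin x_1+Y_3\cos x_2+Y_4\sin x_2$.

For every $q<\infty$ we have $\mathbb E\|g_j\|_{L^q}\le C_qk_j^{-7/3+1/4}$. Bernstein's inequality with $q=48$ gives $\mathbb E\|g_j\|_{C^2}\le Ck_j^{-1/24}$. So $g\in C^2$ almost surely.

Let $\rho_0=\varrho+g$, so that $R=\overline\varrho+\sum_jg_j$. By Fubini's theorem, it suffices to verify (B) and (T) almost surely at almost every fixed point $x\in\mathbb T^2$.

**Step 1: condition (B).** Let $v_j=\nabla(\overline\varrho+\sum_{i<j}g_i)(x)$. Let $m$ be the first index minimising $|\xi_{j,m}^\perp\cdot v_j|$, and set $\xi_j=\xi_{j,m}$. Then $|\xi_j^\perp\cdot v_j|\le C|v_j|k_j^{1/2}$. Since $\mathbb E\|\nabla g_i\|_{L^\infty}\le Ck_i^{-5/6}$, we have almost surely $\nabla R(x)-v_j=O(k_j^{-1/2})$. This gives the first requirement of (B).

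The index $m$ depends only on the levels $i<j$. Condition on these levels, and then on all the remaining variables except $Z_{j,m}$. The number $\langle\Delta R\rangle_{x,\xi_j}$ is an affine function of $Z_{j,m}$. For large $j$ its slope has modulus at least $ck_j^{-1/3}$, because $|\langle\cos(\xi\cdot x_h)\rangle_{x,\xi}|\to1/2$ as $|\xi|\to\infty$. Hence
$$\mathbb P\Big(\big|\langle\Delta R\rangle_{x,\xi_j}\big|\le j\,k_j^{-1/2}\Big)\le Cj\,k_j^{-1/6}.$$
The Borel–Cantelli lemma gives the second requirement.

**Step 2: condition (T).** If $\sin4x_1\ne0$, the variable $\partial_1R(x)$ is a non-degenerate Gaussian, so $\nabla R(x)\ne0$ almost surely. Fix the $Z_{j,m}$, and write $\varrho_1=\varrho+\sum_jg_j$ and $\theta=2x_3-1$. The vector $(\alpha,\beta)=(Q(x),\nabla Q(x))$ has an absolutely continuous law on $\mathbb R^3$. When $\rho_0>0$,
$$\{R,M_{-1}^0\}(x)=-\nabla^\perp R(x)\cdot\int_0^1\frac{\nabla_h\varrho_1+\theta\beta}{(\varrho_1+\alpha\theta)^2}\,dx_3.$$
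The coefficient $\int_0^1\theta(\varrho_1+\alpha\theta)^{-2}dx_3$ is strictly decreasing on the interval of admissible $\alpha$. It therefore vanishes for at most one $\alpha$. For every other $\alpha$, the bracket is a non-constant affine function of $\beta$. It is thus almost surely non-zero. $\square$

### 5.3 Proof of Corollary 2.6

Choose blocking densities $\varrho_n\to\rho_0$ in $X^s$. Choose smooth densities $\varrho_{n,\epsilon}$, with common positive bounds, such that $\|\varrho_{n,\epsilon}-\varrho_n\|_{X^s}\le\epsilon$.

Theorem 2.3 applies to every choice of weak solutions. Hence there is a decreasing sequence $\epsilon_n\to0$ such that, for $\epsilon\le\epsilon_n$, every weak solution with data $(\varrho_{n,\epsilon},u_{0,\epsilon},b_{0,\epsilon})$ satisfies
$$\max_{t\le n}\Big\|\int_0^tu_\epsilon\,d\tau\Big\|_{L^2}\le\frac1n.$$
Set $\rho_{0,\epsilon}=\varrho_{n,\epsilon}$ for $\epsilon_{n+1}<\epsilon\le\epsilon_n$. Every limit point then has $u=0$, and so solves (1.2). $\square$

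## 6 The case of smooth densities

This section proves Theorem 2.8. We write $\Gamma_r=\{R=r\}$ and $\mathfrak m(\rho_0,r)=\max_{\Gamma_r}M_2^0$.

### 6.1 Holomorphic invariants

For small $c\in\mathbb C$, set
$$F=\overline{\rho/(1-c\rho)}=\sum_{j\ge0}c^jM_{j+1}.$$
By (4.1), $\partial_tF+c\operatorname{div}(FV)=0$. Since $V\in L^2_{\rm loc}(\mathbb R_+;H^1)$, the commutator lemma [DL, Lemma II.1] shows that the spatial mollifications of $F$ satisfy
$$\partial_tF_\delta+c\,V\cdot\nabla F_\delta\to0\quad\text{in }L^1_{\rm loc}.$$
Multiply by $\Phi'(F_\delta)$ and integrate. We find that $\int_{\mathbb T^2}\Phi(F(t))$ is independent of $t$, for every entire function $\Phi$.

For a large integer $k$, we take
$$N=(\log k)^2,\qquad c=-iN/k,\qquad\Phi(z)=\exp\big(ikz-k(z-r)^2\big),$$
and we denote the corresponding invariant by $I_k(\rho_0,r)$. Expanding $F$ gives

$$\Phi(F)=\exp\Big(ikR+NM_2-k(R-r)^2+2iN(R-r)M_2+O(N^2/k)\Big).\tag{6.1}$$

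Let $d=k^{-1/3}$ and $T_d=\{|R-r|<d\}$. Outside $T_d$ we have $|\Phi(F)|\le\exp(CN-k^{1/3})$, which is smaller than any power of $1/k$.

**Lemma 6.1.** *Let $\rho_0\in C_+^\infty$. For every geostrophic flow, every $t$ and almost every $r$ in the range of $R$,*
$$\limsup_{k\to\infty}\frac1N\log|I_k(\rho_0,r)|\le\operatorname*{ess\,sup}_{\Gamma_r}M_2(t).$$

*Proof.* Almost every $r$ has the following three properties: it is a regular value of $R$; the restriction of $M_2(t)$ to $\Gamma_r$ is its trace; and $\int_{T_{2d}}|\nabla M_2(t)|^2=O(d)$. The last one follows by differentiating the monotone function $r\mapsto\int_{\{R<r\}}|\nabla M_2(t)|^2$.

Fix such an $r$, and let $m$ be the essential supremum in the statement. Let $\vartheta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and set
$$f=\vartheta\big((R-r)/d\big)\,\big(M_2(t)-m\big)_+.$$
The positive part has zero trace on $\Gamma_r$. Poincaré's inequality across $T_{2d}$ therefore gives $\|f\|_{H^1}^2\le Cd$. Trudinger's inequality [Tr] implies
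$$\int_{\mathbb T^2}e^{Nf}\le C\exp\big(CN^2\|f\|_{H^1}^2\big)\le C.$$
Evaluating the invariant at time $t$ and using (6.1), we get $|I_k|\le Ce^{Nm}$. $\square$

**Lemma 6.2.** *For $\rho_0$ in a residual subset of $C_+^\infty$, and for every regular value $r$ in the range of $R$,*
$$\limsup_{k\to\infty}\frac1N\log|I_k(\rho_0,r)|\ge\mathfrak m(\rho_0,r).$$

*Proof.* For a compact interval $A$ with rational endpoints, let $\mathcal O_A$ be the open set of smooth densities for which $A$ consists of regular values in the range of $R$. The function $\mathfrak m$ is continuous on $\mathcal O_A\times A$.

Let $\mathcal U_{A,n}$ be the set of $\rho_0\in\mathcal O_A$ such that, for some $k\ge n$ with $|c|\max\rho_0<1/2$,
$$|I_k(\rho_0,r)|>e^{N(\mathfrak m(\rho_0,r)-1/n)}\qquad\text{for all }r\in A.$$
This set is open. It suffices to show that it is dense in $\mathcal O_A$.

Fix $\rho_0\in\mathcal O_A$, and set $I(\eta)=I_k(\rho_0+\eta\sin(kR),r)$. In what follows, $R$, $F=F(0)$ and $\mathfrak m$ refer to $\rho_0$, and all estimates are uniform in $r\in A$.

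Write $\Phi(F)=a\,e^{ikR}$. On $T_{2d}$ we have $M_2^0\le\mathfrak m+Cd$. Moreover, $F-R$ is $O(N/k)$ in every $C^j$ norm. Hence, on $T_{2d}$,

$$a=(1+o(1))\,e^{NM_2^0-k(R-r)^2},\qquad|\nabla^ja|\le C_jk^{2j/3}e^{N\mathfrak m}.\tag{6.2}$$

Insert the cut-off $\vartheta((R-r)/d)$ and integrate by parts along $\nabla R$. Each integration gains a factor $k^{-1/3}$. So $I(0)=O(k^{-j}e^{N\mathfrak m})$ for every $j$.

Next, differentiating in $\eta$ gives
$$I'(0)=\frac k{2i}\int\widetilde a\,\big(e^{2ikR}-1\big),\qquad\widetilde a=\big(i-2(F-r)\big)\,\overline{(1-c\rho_0)^{-2}}\;a.$$
The amplitude $\widetilde a/i$ also satisfies (6.2), so the oscillating term is negligible as before. To bound the other term from below, integrate the positive function in (6.2) over a ball of radius $k^{-1/2}$, centred at a maximum point of $M_2^0$ on $\Gamma_r$. This gives $|I'(0)|\ge c_0e^{N\mathfrak m}$ for some $c_0>0$.

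Finally, $|\Phi'|\le Ck|\Phi|$ and $|\Phi''|\le Ck^2|\Phi|$ on bounded sets. Thus $|I''(\eta)|\le Ck^2e^{N\mathfrak m}$ for $|\eta|\le1/k$.

Take $\eta=k^{-j}$ with $j\ge3$. For large $k$, Taylor's formula yields
$$|I(\eta)|\ge\frac{c_0}2\,k^{-j}e^{N\mathfrak m}=\frac{c_0}2\,e^{N\mathfrak m-j\sqrt N}.$$
The perturbed density converges to $\rho_0$ in $C^{j-1}$ as $k\to\infty$. Its function $\mathfrak m$ therefore converges uniformly on $A$, and it belongs to $\mathcal U_{A,n}$ for large $k$. Since $j$ is arbitrary, $\mathcal U_{A,n}$ is dense. $\square$

### 6.2 Conclusion

Lemmas 6.1 and 6.2 prove the first part of Theorem 2.8. For the second part, we require in addition that $R$ have a unique, non-degenerate maximum point $x^*$, and that
$$\{M_{-1}^0,M_2^0\}(x^*)\ne0.$$

These conditions are open, and the first is dense, as one sees by adding a function of $x_h$. For the second, the analyticity argument of Section 5.1 reduces the matter to finding one density with the same $R$ and a non-zero bracket at $x^*$.

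Let $w=\frac12+x_3$. The functions $1$, $w$, $w^{-2}$ are linearly independent. So there are smooth functions $\theta_1,\theta_2$ of $x_3$, with zero mean, such that
$$\overline{\theta_1w^{-2}}=\overline{\theta_2w}=1,\qquad\overline{\theta_1w}=\overline{\theta_2w^{-2}}=0.$$
For small $\delta>0$, the density
$$R(x_h)\,\big(w+\delta\theta_1\sin(x_1-x_1^*)+\delta\theta_2\sin(x_2-x_2^*)\big)$$
has mean $R$, and its bracket at $x^*$ equals $-2\delta^2R(x^*)\ne0$.

Now take $V_0=\pm\nabla^\perp M_{-1}^0$ in (2.5), with the sign chosen so that $V_0\cdot\nabla M_2^0<0$ near $x^*$. Let $A$ be a compact interval of regular values just below $\max R$. For $r\in A$, the function $M_2^0$ has no critical point in the small set $\{R\ge r\}$. Its maximum on $\Gamma_r$ is thus also its maximum on that set. At each maximum point, $\nabla M_2^0$ is therefore a negative multiple of $\nabla R$, and so $V_0\cdot\nabla R>0$. Consequently, for some $c_r>0$ and all small $t>0$,

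$$\max_{\Gamma_r}\big(M_2^0-t\,V_0\cdot\nabla R\big)\le\mathfrak m(\rho_0,r)-c_rt.\tag{6.3}$$

Suppose that a geostrophic flow satisfies $u(t)\rightharpoonup u_0$ in $H^1$ as $t\to0^+$. Then $V(t)\to V_0$ in $L^2$, and $V(t)$ stays bounded in $H^1$ by Lemma 4.1. The function $f_t=(W(t)/t-V_0)\cdot\nabla R$ thus tends to $0$ in $L^2$ and stays bounded in $H^1$. By the coarea formula and the one-dimensional Sobolev inequality,
$$\int_A\|f_t\|^2_{L^\infty(\Gamma_r)}\,dr\le C\|f_t\|_{L^2}\|f_t\|_{H^1}\longrightarrow0.$$
So, along some sequence $t_n\to0$, we have $f_{t_n}\to0$ uniformly on almost every $\Gamma_r$.

By (4.2), $M_2(t)=M_2^0-t\,V_0\cdot\nabla R-tf_t$. Together with (6.3), this contradicts the first part of the theorem. $\square$

## A Appendix – Transport and harmonic analysis tools

The first lemma collects results of [DL] and [L, Theorem 2.4]. They apply in $\Omega$ after reflection, extending $\rho$ and $u_h$ as even functions of $x_3$, and $u_3$ as an odd one.

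**Lemma A.1.** *Let $u\in L^2(0,T;\mathcal V)$ and $\rho_0\in L^\infty$. The mass equation has a unique bounded solution $\rho$, which belongs to $C([0,T];L^q)$ for all $q<\infty$. For every continuous $\beta$, the function $\beta(\rho)$ is the solution with datum $\beta(\rho_0)$.*

*If $u_n\rightharpoonup u$ in $L^2(0,T;\mathcal V)$, and if $\rho_{0,n}$ is bounded in $L^\infty$ and tends to $\rho_0$ in $L^1$, then the corresponding solutions converge in $C([0,T];L^q)$.*

The next lemma is a form of the classical cancellation in Jacobians.

**Lemma A.2.** *Let $1<q<2$ and $\gamma=2-2/q$. For $f\in W^{1,q}(\mathbb R^2)$ and $g\in H^1(\mathbb R^2)$, the function $K(y_1)=\int f\,\partial_2g\,dy_2$ satisfies $\|K\|_{B^\gamma}\le C\|f\|_{W^{1,q}}\|g\|_{H^1}$.*

*Proof.* The $L^1$ bound follows from $W^{1,q}\subset L^2$. Let $\delta_hf=f(\cdot+he_1)-f$. An integration by parts in $y_2$ gives
$$\delta_hK=\int\delta_hf\;\partial_2g(\cdot+he_1)\,dy_2-\int\partial_2f\;\delta_hg\,dy_2.$$
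By the Gagliardo–Nirenberg inequalities,
$$\|\delta_hf\|_{L^2}\le C\|\delta_hf\|_{L^q}^\gamma\|\nabla f\|_{L^q}^{1-\gamma}\le C|h|^\gamma\|\nabla f\|_{L^q},$$
$$\|\delta_hg\|_{L^{q'}}\le C\|\delta_hg\|_{L^2}^\gamma\|\nabla g\|_{L^2}^{1-\gamma}\le C|h|^\gamma\|\nabla g\|_{L^2}.$$
Hölder's inequality completes the proof. $\square$

**Lemma A.3.** *With the notation of Section 4.2 and $n=\xi/|\xi|$:*

*(i) $|\langle f\rangle_{x,\xi}|\le C\ell^{-2}\int_{B(x,\ell)}|f|$, and $\langle1\rangle_{x,\xi}=O(\ell)$;*

*(ii) $|\langle n^\perp\cdot\nabla f\rangle_{x,\xi}|\le C\ell\,\|\nabla f\|_\ell$ for $f\in H^1$.*

*Proof.* The first bound is immediate, and $\langle1\rangle_{x,\xi}=\widehat\zeta(n/\ell)$ decays rapidly.

For (ii), we may assume that $f$ has zero mean on $B(x,\ell)$. Integrate by parts in the direction $n^\perp$. The derivative falls only on $\zeta(y/\ell)$ and costs a factor $\ell^{-1}$. Integrate by parts once more, using $e^{-i\xi\cdot y}=i\ell^2\,n\cdot\nabla e^{-i\xi\cdot y}$. This gives the bound $C\ell\,(\|\nabla f\|_\ell+\ell^{-1}\|f\|_\ell)$, and Poincaré's inequality concludes. $\square$
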